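\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{On the complete solution of the ninth-order\\ Darboux-Halphen system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords:} Darboux-Halphen, self-dual Yang-Mills, hypergeometric function, triangle group, Poisson structure

\begin{abstract}
The ninth-order Darboux-Halphen system is a $3\times3$ matrix reduction of the self-dual Yang-Mills equations. Its known integration leaves unsolved a linear equation for a rotation matrix. We solve the whole system, for every initial matrix, by two equations of hypergeometric type. Generically, one is Halphen's equation with exponent differences $\alpha_i$, and the other has exponent differences $(1\pm\alpha_i)/2$. We use the solution to classify all single-valued solutions and all rational first integrals, and to prove that the system has no rational Hamiltonian formulation.
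\end{abstract}

\section{Introduction}

The classical Darboux-Halphen (DH) system
\begin{equation}\label{DH}
\dot\omega_i=\omega_j\omega_k-\omega_i(\omega_j+\omega_k),\qquad (i,j,k)\ \text{cyclic},
\end{equation}
arose in Darboux's work on orthogonal surfaces \cite{Da}, and Halphen integrated it by modular functions \cite{Ha}. It also governs a family of self-dual Bianchi IX metrics, which includes the two-monopole metric \cite{AH}.

System \eqref{DH} is the diagonal case of the DH-IX system
\begin{equation}\label{DH9}
\dot M=(\adj M)^T+M^TM-(\Tr M)M
\end{equation}
for a complex $3\times3$ matrix $M(t)$. This is a reduction of the self-dual Yang-Mills equations \cite{CAT,ACH}. Hitchin \cite{Hi} obtained it from $SU(2)$-invariant hypercomplex four-manifolds and related it to isomonodromic deformations.

When the symmetric part of $M$ has distinct eigenvalues, Ablowitz, Chakravarty and Halburd \cite{ACH} showed that these eigenvalues obey the generalized Darboux-Halphen (gDH) system, which is solved by hypergeometric functions \cite{Ha,Br}. To recover $M$ one must still solve a linear equation for the matrix $P$ of eigenvectors. Chanda, Chakravarty and Guha \cite{CCG} reduced the gDH system to a constrained Euler system, for which they gave a hypergeometric solution, a Lax pair and a time-dependent Hamiltonian. They found $P$ for the fifth-order subsystem DH-V, and stated that $P$ has a closed form only in special cases.

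Other work also concerns the reduced equations. Ohyama \cite{Oh} described the gDH system as a monodromy evolving deformation, and noted that his linear problem involves a hypergeometric equation different from Halphen's. Calderbank \cite{Ca} treated the equation for the traceless symmetric part in a co-rotating frame, for all Jordan types, using pencils of conics. Guillot \cite{Gu} studied the geometry of single-valued Halphen systems. System \eqref{DH} has no rational first integral \cite{MS}, while multi-valued integrals and Poisson structures for the third-order systems are constructed in \cite{CH,Ts}.

In this article we extend the hypergeometric solution to all nine equations and all initial data. In particular, $P$ has a closed form for all values of the parameters. The idea is to change the skew-symmetric part of the initial matrix so that \eqref{DH9} becomes $\dot M=-M^2$, and then to correct the resulting rational solution by a rotation and a change of time. To our knowledge, the solution and the consequences drawn from it below are new.

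Section 2 constructs the rational solutions. Section 3 solves the initial value problem (Theorem \ref{T1}) and gives explicit formulas in the generic case (Theorem \ref{T2}). Section 4 determines all single-valued solutions (Theorems \ref{T3} and \ref{T4}). Section 5 treats first integrals and Hamiltonian structures (Theorem \ref{T5}).

\section{The DH-IX system}

In this section we fix notation and find a family of rational solutions whose symmetric parts take every initial value.

\subsection{Notation and the gDH reduction}

All groups are complex, and scalars are identified with scalar matrices. We write $u\cdot v=u^Tv$ and call $y\ne0$ \emph{null} if $y\cdot y=0$. The skew-symmetric matrix $[v]$ has entries $[v]_{ij}=\sum_k\epsilon_{ijk}v_k$, so that
\begin{equation}\label{skew}
[v]^2=vv^T-v\cdot v,\qquad G^{-1}[v]G^{-T}=\frac{[G^Tv]}{\det G}.
\end{equation}
Put $e(M)=\frac12((\Tr M)^2-\Tr M^2)$. For symmetric $S$ we have $e(S+[v])=e(S)+v\cdot v$. Since $\adj M=M^2-(\Tr M)M+e(M)$, equation \eqref{DH9} reads
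\begin{equation}\label{X}
\dot M=X(M):=(M^T-\Tr M)(M+M^T)+e(M).
\end{equation}
The map $X$ commutes with conjugation by $SO(3)$, and for scalars $c,\mu$
\begin{equation}\label{affine}
X(cM+\mu)=c^2X(M)-2c\mu M-\mu^2.
\end{equation}

We call $M$ \emph{regular} if its symmetric part has distinct eigenvalues $\omega_i$. Then
\begin{equation}\label{frame}
M=P\big(\diag(\omega_1,\omega_2,\omega_3)+[\tau]\big)P^{-1},\qquad P\in SO(3),\quad \tau\in\CC^3 .
\end{equation}
With $x_i=\omega_j-\omega_k$, the reduction of \cite{ACH} is
\begin{equation}\label{gDH}
\dot\omega_i=\omega_j\omega_k-\omega_i(\omega_j+\omega_k)+\tau\cdot\tau,\qquad
\dot\tau_i=-(\omega_j+\omega_k)\tau_i,\qquad \dot P=-P[\tau].
\end{equation}
It gives $\dot x_i=-2\omega_ix_i$, so the quantities $\alpha_i^2=\tau_i^2/(x_jx_k)$ are constant.

\subsection{Riccati matrices}

We call $L$ a \emph{Riccati matrix} if $X(L)=-L^2$. By \eqref{affine}, $cL+\mu$ is then also a Riccati matrix. For $L=S+[l]$ with $S$ symmetric, the condition is
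\begin{equation}\label{ric}
ll^T+S[l]-[l]S+3S^2-2(\Tr S)S+e(S)=0 .
\end{equation}

\emph{Equation \eqref{ric} has a solution $l$ for every $S$.} Suppose first that $S=\diag(\omega_i)$ with distinct $\omega_i$. The entries of \eqref{ric} are $l_i^2=x_jx_k$ and $l_il_j=-x_kl_k$. They are equivalent to
\begin{equation}\label{l}
l_i^2=x_jx_k,\qquad l_1l_2l_3=-x_1x_2x_3,
\end{equation}
which has four solutions, differing by an even number of signs. Rotating, we obtain solutions for a dense set of symmetric matrices. In the Hermitian norm $\|ll^T\|=\|l\|^2$, so \eqref{ric} implies $\|l\|\le C\|S\|$ with an absolute constant $C$. The claim for arbitrary $S$ follows by taking a convergent subsequence.

For a regular matrix \eqref{frame} we use \eqref{l} to define the \emph{parameters}
\begin{equation}\label{alpha}
\alpha_i=\tau_i/l_i .
\end{equation}
They are constant along solutions, and $M$ determines them up to permutations and even sign changes.

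Next, for any matrix $L$ put
\begin{equation}\label{G}
G=1+sL,\qquad p=\det G,\qquad \Lambda=LG^{-1},\qquad T=\Tr L-L-L^T .
\end{equation}
From $\adj G=1+s(\Tr L-L)+s^2\adj L$ we find
\[
\adj G-G^T(1+sT)=s^2\big(X(L)+L^2\big).
\]
Hence $L$ is a Riccati matrix exactly when $K_L(s):=p\,G^{-T}G^{-1}$ is a polynomial of degree at most one. In that case $K_L=1+sT$, and so
\begin{equation}\label{pencil}
\det(1+sT)=p,\qquad GG^T=p\,(1+sT)^{-1}=\adj(1+sT).
\end{equation}
Thus $L$ has the same eigenvalues as $T$, namely $\lambda_i=\omega_j+\omega_k-\omega_i$. Up to sign, these are the variables of Halphen's form of the gDH system \cite{Ha,Oh}.

Finally, $1+r\Lambda(s)=G(s+r)G(s)^{-1}$ gives
\[
K_{\Lambda(s)}(r)=p(s)^{-1}G(s)^TK_L(s+r)G(s).
\]
If $L$ is a Riccati matrix, this has degree at most one in $r$, so $\Lambda(s)$ is a Riccati matrix too. With a prime for $d/ds$, we have obtained a rational solution:
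\begin{equation}\label{Lam}
\Lambda'=-\Lambda^2=X(\Lambda).
\end{equation}

\section{Solutions}

We now build every solution of the DH-IX system from the solutions \eqref{Lam}.

\subsection{The initial value problem}

Let $\Lambda$ satisfy \eqref{Lam}, and let $B(s)$ be a skew-symmetric solution of
\begin{equation}\label{Beq}
B'=-\Lambda B-B\Lambda^T .
\end{equation}
Put $N=\Lambda-B$ and $U=e(N)-e(\Lambda)$. Directly from \eqref{X}, \eqref{Lam} and \eqref{Beq},
\begin{equation}\label{key}
X(N)-U=-\Lambda^2+B(\Lambda+\Lambda^T)=N'+BN-NB .
\end{equation}
Consider the two linear equations
\begin{equation}\label{lin}
\chi''+U\chi=0,\qquad O'=OB,\quad O\in SO(3).
\end{equation}
Take solutions with $\chi_1\chi_2'-\chi_1'\chi_2=1$ and set
\begin{equation}\label{sol}
t=\frac{\chi_2}{\chi_1},\qquad M=\chi_1^2\,O(\Lambda-B)O^{-1}-\chi_1\chi_1' .
\end{equation}
With $\mu=-\chi_1\chi_1'$ we have $\dot s=\chi_1^2$, $\ddot s=-2\mu\dot s$ and $\dot\mu=-\mu^2+U\dot s^2$. Then \eqref{affine} and \eqref{key} give
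\[
\dot M-X(M)=\dot s^2\,O\big(N'+BN-NB+U-X(N)\big)O^{-1}=0 .
\]
So \eqref{sol} solves the DH-IX system.

Given an initial matrix $S+[v]$, choose a Riccati matrix $L=S+[l]$ and take $B=G^{-1}[l-v]G^{-T}$. This solves \eqref{Beq}, and $N(0)=S+[v]$. The skew-symmetric parts of $\Lambda$ and $N$ are $G^{-1}[l]G^{-T}$ and $G^{-1}[v]G^{-T}$. Using \eqref{skew}, we arrive at the main result.

\begin{theorem}\label{T1}
Let $M_0=S+[v]$ be any complex $3\times3$ matrix, with $S$ symmetric. Choose a solution $l$ of \eqref{ric}, and put $L=S+[l]$, $G=1+sL$, $p=\det G$ and
\begin{equation}\label{data}
\Lambda=LG^{-1},\qquad B=\frac{[G^T(l-v)]}{p},\qquad U=\frac{v^TGG^Tv-l^TGG^Tl}{p^2}.
\end{equation}
Solve \eqref{lin} with $\chi_1=\chi_2'=1$, $\chi_1'=\chi_2=0$ and $O=1$ at $s=0$. Then \eqref{sol} is the solution of \eqref{DH9} with $M(0)=M_0$. Both equations \eqref{lin} reduce to the Gauss equation or to its confluent or degenerate forms.
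\end{theorem}

It remains to check the last sentence. Let $\mathcal D$ be the divisor formed by the three points $-1/\lambda_i$ of the Riemann sphere. By \eqref{data}, the poles of $B\,ds$ are bounded by $\mathcal D$, and those of $U\,ds^2$ by $2\mathcal D$. A M\"obius change of $s$ moves the three points to $(0,1,\infty)$, $(0,\infty,\infty)$ or $(\infty,\infty,\infty)$. In these three cases
\[
U=\frac{Q}{s^2(s-1)^2},\quad \frac{Q}{s^2},\quad Q;\qquad
B=\frac{C_0}{s}+\frac{C_1}{s-1},\quad \frac{C_0}{s}+C_1,\quad C_0+C_1s,
\]
where $Q$ is a polynomial of degree at most two and $C_0,C_1$ are constant. The scalar equations are those of Gauss, Whittaker and Weber, including their Bessel, Airy and elementary degenerations.

For the matrix equation, use $so(3)\cong sl(2)$ and make $C_1$ triangular by a constant conjugation. One off-diagonal entry of $B$ is then $c/s$, $c/s$ or $c$, respectively. If $c\ne0$, eliminating one unknown creates no new singular point and gives a scalar equation of the same three types. If $c=0$, the system is triangular and is solved by an incomplete beta, incomplete gamma or error integral.

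\medskip\noindent{\bf Remark:} Other values of $\chi_1(0)\neq0$ and $\chi_1'(0)$ in \eqref{sol} give the solutions through $cM_0+\mu$, for all $c\ne0$ and $\mu$. We may therefore scale and shift $M_0$ before forming \eqref{data}. This does not change the parameters $\alpha_i$.

\subsection{Explicit form of the regular solutions}

Let $M_0$ be regular. By the Remark we may assume that $L$ has eigenvalues $1/s_0$, $1/(s_0-1)$ and $0$. We also replace $s$ by $s-s_0$ in \eqref{data}. If $\Pi_i$ are the spectral projectors of $L$, then
\[
\Lambda=\frac{\Pi_1}{s}+\frac{\Pi_2}{s-1}.
\]
The eigenvalues of the symmetric part of $\Lambda$ are the half-sums of pairs of eigenvalues of $\Lambda$. So along the solution we recover Brioschi's parametrization \cite{Br,CCG},
\begin{equation}\label{xs}
x_1=-\frac{\dot s}{2(s-1)},\qquad x_2=\frac{\dot s}{2s},\qquad x_3=\frac{\dot s}{2s(s-1)},\qquad s=-\frac{x_1}{x_3}.
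\end{equation}
If a vector $z$ has components $c_il_i$ in the eigenframe of $S$, then \eqref{l} and \eqref{pencil} give
\begin{equation}\label{R}
\frac{z^TGG^Tz}{p^2}=\frac1{4s(s-1)}\left(\frac{c_1^2}{s}-\frac{c_2^2}{s-1}-c_3^2\right).
\end{equation}
Taking $z=v$ and $z=l$, we find
\begin{equation}\label{U}
U=\frac14\left(\frac{1-\alpha_1^2}{s^2}+\frac{1-\alpha_2^2}{(s-1)^2}+\frac{\alpha_1^2+\alpha_2^2-\alpha_3^2-1}{s(s-1)}\right).
\end{equation}
Thus $s(t)$ is the Schwarz function that solves the gDH system.

We turn to $O$. Let $Ly_i=\lambda_iy_i$. Then
\[
0=y_i^T\big(X(L)+L^2\big)y_i=(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)\,y_i\cdot y_i ,
\]
so the $y_i$ are null. Independent null vectors in $\CC^3$ are never orthogonal, so we can define
\[
H_{ij}=\frac{y_iy_j^T-y_jy_i^T}{y_i\cdot y_j},\qquad H_{ij}y_i=y_i,\quad H_{ij}y_j=-y_j .
\]
The general skew-symmetric solution of \eqref{Beq} is
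\begin{equation}\label{Bexp}
B=\frac{m_1H_{23}}{s-1}+\frac{m_2H_{13}}{s}-\frac{m_3H_{12}}{s(s-1)},
\end{equation}
with constants $m_i$. The residues $B_1,B_2,B_3$ of $B\,ds$ at $0,1,\infty$ satisfy $B_iy_i=\nu_iy_i$, where $\nu_i=m_j+m_k$. Hence $B_i$ has eigenvalues $0,\pm\nu_i$.

Now $-\frac12\Tr B^2$ equals \eqref{R} with $c_i=1-\alpha_i$, so $4\nu_i^2=(1-\alpha_i)^2$. Since $\nu_i$ is linear in $l-v$, its sign can be read off at $v=0$. There $B_i=\frac12(\Pi_i-\Pi_i^T)$, and $\Pi_i^Ty_i=0$ because $y_i$ is null. This gives $\nu_i=\frac12$. In general, therefore,
\begin{equation}\label{par}
\nu_i=\frac{1-\alpha_i}{2},\qquad m_i=\frac{1+\alpha_i-\alpha_j-\alpha_k}{4},\qquad \beta_i:=1-\nu_i=\frac{1+\alpha_i}{2}.
\end{equation}

We use the classical parametrization of null vectors by $\psi=(\xi,\eta)^T\in\CC^2$,
\[
y(\psi)=\Big(\tfrac12(\xi^2-\eta^2),\ \tfrac{\ii}{2}(\xi^2+\eta^2),\ \xi\eta\Big)^T,\qquad
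y(\phi)\cdot y(\psi)=-\tfrac12\det(\phi,\psi)^2 .
\]
The relation $y(\Psi\psi)=Oy(\psi)$ lifts $O$ to $\Psi\in SL(2)$. Scale the $y_i$ so that $y_i=y(\psi_i)$ with $\psi_1+\psi_2+\psi_3=0$. The lift of $H_{ij}$ multiplies $\psi_i$ by $\frac12$ and $\psi_j$ by $-\frac12$. By \eqref{Bexp}, the vectors $\phi_i=\Psi\psi_i$ satisfy
\[
\phi_1'=\Big(\frac{\nu_1}{2s}-\frac{\nu_2}{2(s-1)}\Big)\phi_1-\frac{m_1\phi_2}{s-1},\qquad
\phi_2'=\Big(\frac{\nu_2}{2(s-1)}-\frac{\nu_1}{2s}\Big)\phi_2-\frac{m_2\phi_1}{s}.
\]
The substitution $(\phi_1,\phi_2)=s^{-\nu_1/2}(s-1)^{-\nu_2/2}\,(su,(s-1)w)$ turns this into
\begin{equation}\label{uw}
su'+\beta_1u+m_1w=0,\qquad (s-1)w'+\beta_2w+m_2u=0 .
\end{equation}

Formula \eqref{sol} says that $M=-\dot\Phi\Phi^{-1}$ for $\Phi=\sqrt{\dot s}\,O\,(y_1/s,\ y_2/(s-1),\ y_3)$. We may multiply $\Phi$ on the right by a constant invertible matrix. The identity
\[
y(su+(s-1)w)=s\,y(u)-(s-1)\,y(w)+s(s-1)\,y(u+w)
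\]
then simplifies the third column and gives the following result.

\begin{theorem}\label{T2}
The regular solutions of the DH-IX system with parameters $\alpha_i$ are exactly
\begin{equation}\label{Phi}
M=-\dot\Phi\,\Phi^{-1},\qquad
\Phi=\sqrt{\dot s}\;s^{\beta_1}(s-1)^{\beta_2}\left(\frac{y(u)}{s-1},\ \frac{y(w)}{s},\ y(u+w)\right).
\end{equation}
Here $s(t)$ is the inverse of a ratio of independent solutions of $\chi''+U\chi=0$, with $U$ as in \eqref{U}, and $u(s),w(s)\in\CC^2$ solve \eqref{uw} with $\det(u,w)\ne0$.
\end{theorem}

Every such pair $u,w$ does occur. Indeed, two pairs differ by a constant element of $GL(2)$, which conjugates $M$ by a constant rotation.

Eliminating $w$ from \eqref{uw} gives the Gauss equation with parameters
\begin{equation}\label{abc}
a=\frac{1+\alpha_1+\alpha_2+\alpha_3}{4},\qquad b=\frac{3+\alpha_1+\alpha_2-\alpha_3}{4},\qquad c=1+\beta_1 .
\end{equation}
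Its exponent differences are $\beta_1,\nu_2,\nu_3$. For $\beta_1\notin\ZZ$ one may take, with $F={}_2F_1$,
\begin{equation}\label{F}
u=\begin{pmatrix}m_1F(a,b;1+\beta_1;s)\\ \nu_1s^{-\beta_1}F(-m_1,m_2;\nu_1;s)\end{pmatrix},\quad
w=\begin{pmatrix}-\beta_1F(a,b;\beta_1;s)\\ m_2s^{\nu_1}F(1-m_1,1+m_2;1+\nu_1;s)\end{pmatrix}.
\end{equation}

The rotation $P$ follows at once. By \eqref{uw}, $\kappa=s^{\beta_1}(s-1)^{\beta_2}\det(u,w)$ is constant. The columns $\Phi_i$ of \eqref{Phi} are null, and
\[
\Phi_1\cdot\Phi_3=\kappa^2x_1,\qquad \Phi_2\cdot\Phi_3=-\kappa^2x_2,\qquad \Phi_1\cdot\Phi_2=-\kappa^2x_3 .
\]
Since $x_1+x_2+x_3=0$, the matrix
\begin{equation}\label{P}
P=\frac1\kappa\left(\frac{\Phi_1+\Phi_3}{\sqrt{2x_1}},\ \frac{\Phi_2-\Phi_3}{\sqrt{2x_2}},\ \frac{\Phi_1-\Phi_2}{\sqrt{2x_3}}\right)
\end{equation}
is orthogonal, and we choose the roots so that $\det P=1$. Then \eqref{Phi} becomes $M=P\diag(-\dot x_i/2x_i)P^{-1}-\dot PP^{-1}$. So \eqref{P} is the matrix $P$ of \eqref{frame} and \eqref{gDH}.

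\medskip\noindent{\bf Remark:} The variables of the constrained system in \cite{CCG} are $W_i=\pm\omega_i/l_i$, and they involve only the first equation in \eqref{lin}. In the DH-V case two of the $\alpha_i$ vanish. The Gauss equation \eqref{abc} then has two exponent differences $\frac12$ and is dihedral, which explains the elementary formula for $P$ in \cite{CCG}.

\section{Single-valued solutions}

We call a solution \emph{single-valued} if its meromorphic continuations along any two paths in the $t$-plane with the same endpoints agree. In this section we find all such solutions.

One observation is used repeatedly. Suppose that $M$ is single-valued, and that a nonconstant rational function $J(s)$ is a rational expression in $M$ and $\dot M$. Then $J$ takes equal values at any two points, on any branches, where $t$ takes the same finite value. In particular,
\begin{equation}\label{finite}
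\text{$t$ takes each finite value at only finitely many values of $s$.}
\end{equation}

\subsection{Regular solutions}

\begin{theorem}\label{T3}
A regular solution is single-valued if and only if, up to permutations and even sign changes, its parameters are one of the following, where $1/\infty=0$:
\begin{enumerate}
\item[(i)] $(1/n_1,1/n_2,1/n_3)$, where each $n_i$ is $\infty$ or an odd integer with $|n_i|\ge3$;
\item[(ii)] $(1,1/n,1/n)$, where $n$ is $\infty$ or a positive odd integer;
\item[(iii)] $(1/n,0,0)$, where $n$ is a positive even integer.
\end{enumerate}
\end{theorem}

Let $\gamma_1,\gamma_2,\gamma_3$ be the standard loops about $s=0,1,\infty$, and write $O\mapsto\rho(\gamma)O$ for the monodromy. By \eqref{par}, $\rho(\gamma_i)$ has eigenvalues $1$ and $e^{\pm\pi\ii(1-\alpha_i)}$. If a loop $\gamma$ leaves $t$ unchanged, it conjugates $M$ by $\rho(\gamma)$.

\medskip\noindent\emph{Necessity.} Let $M$ be single-valued. The function
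\[
J=\frac{(s^2-s+1)^3}{s^2(s-1)^2}
\]
is symmetric in the $\omega_i$ by \eqref{xs}, so it is rational in $M$. Suppose that $\alpha_1\neq0$. The other indices are treated by relabelling.

First, the local solutions $\chi$ at $s=0$ contain no logarithm. Otherwise $k=|\alpha_1|$ is a positive integer, and a M\"obius image of $t$ has the form $t_1=s^{-k}g(s)+\log s$, with $g$ holomorphic and $g(0)\ne0$. For a large integer $r$, choose $s_r$ with $s_r^{-k}g(0)=-2\pi\ii r$. Put $s=s_r(1+\epsilon)$ and take the branch $\log s=2\pi\ii r+O(\log r)$. For any fixed $t_*$,
\[
\frac{t_1-t_*}{2\pi\ii r}\longrightarrow 1-(1+\epsilon)^{-k}\qquad\text{uniformly for }|\epsilon|\le\tfrac12 .
\]
By Hurwitz's theorem, $t_1=t_*$ at a sequence of points $s\to0$. This contradicts \eqref{finite}.

Hence a M\"obius image of $t$ equals $\zeta^{\alpha_1}$, for a local coordinate $\zeta$ at $s=0$. The shift
\begin{equation}\label{shift}
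\log\zeta\mapsto\log\zeta+2\pi\ii/\alpha_1
\end{equation}
preserves $t$, and so it preserves $J$. As $J$ has a double pole at $\zeta=0$, we get $2/\alpha_1\in\ZZ$. Write $\alpha_1=k/n$ in lowest terms, with $k\in\{1,2\}$.

Suppose that $(\alpha_2,\alpha_3)\ne(0,0)$. A rotation commuting with $M$ is diagonal in the frame \eqref{frame} and fixes $\tau$. Since $\tau$ has at least two nonzero components, this rotation is the identity. The loop $\gamma_1^n$ preserves $t$, so $\rho(\gamma_1)^n=1$. Its eigenvalues show that $n-k$ is even. Therefore $k=1$ and $n$ is odd.

If moreover $n=\pm1$, an even sign change makes $\alpha_1=1$. Then $B_1=m_2(H_{13}-H_{12})$ is nilpotent, and $\rho(\gamma_1)$ is conjugate to $\exp(2\pi\ii B_1)$. So $m_2=0$, which means $\alpha_2=\alpha_3$.

Suppose instead that $\alpha_2=\alpha_3=0$. After a constant rotation, $M$ is block diagonal with blocks of sizes 1 and 2, a form preserved by \eqref{X}. The functions $q_\pm=M_{22}-M_{33}\pm\ii(M_{23}+M_{32})$ satisfy
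\[
q_+q_-=x_1^2,\qquad \dot q_+=2(\ii\tau_1-\omega_1)q_+ .
\]
Thus $q_+$ is a nonzero multiple of $x_1\exp(2\ii\int\tau_1dt)$. By \eqref{xs}, $2\ii\tau_1dt=\pm\alpha_1ds/(s\sqrt{1-s})$. It follows that
\[
q_+\,dt=\zeta^{1\pm\alpha_1}g_1(\zeta)\,d\log\zeta,
\]
with $g_1$ holomorphic and $g_1(0)\ne0$. Invariance under \eqref{shift} forces $1/\alpha_1\in\ZZ$. These conditions together leave only (i)--(iii).

\medskip\noindent\emph{Sufficiency.} Write $\alpha_i=1/n_i$, and let $\Gamma_0$ be the normal subgroup of $\pi_1(\CC\setminus\{0,1\})$ generated by the $\gamma_i^{n_i}$ with $n_i$ finite. By Schwarz's theory of triangle functions \cite{Ne}, $t$ maps the covering associated with $\Gamma_0$ biholomorphically onto a domain $D$ with a discrete set removed. Here $D$ is a round disc, the sphere minus a point, or the sphere. If $D$ is a disc, its boundary is a natural boundary for $J(s(t))$. In case (ii) these facts are immediate, since $t$ is a M\"obius image of $(s-1)^{1/n}$ or $\log(s-1)$.

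We claim that $\Gamma_0$ leaves $M$ unchanged. In cases (i) and (ii) we have $\rho(\gamma_i)^{n_i}=1$. Indeed, for odd $|n_i|\ge3$ the eigenvalues of $\rho(\gamma_i)$ are distinct $n_i$-th roots of unity, and for $n_i=1$ the residue $B_i$ vanishes.

In case (iii), $M$ is block diagonal as above. On every branch its skew-symmetric part has the first coordinate axis as kernel, so every $\rho(\gamma)$ preserves this axis. The rotation $\rho(\gamma_1)^n$ is the square of such a matrix and has eigenvalues $1,-1,-1$. It therefore equals $\diag(1,-1,-1)$, which commutes with $M$ and with every $\rho(\gamma)$.

This proves the claim. Since \eqref{lin} has only regular singular points, $M$ has at most poles on the discrete set. So $M$ is meromorphic on $D\cap\CC$, and it cannot be continued further when $D$ is a disc. Theorem \ref{T3} follows.

\medskip\noindent{\bf Remark:} The gDH solutions are single-valued for all triangle groups, whatever the parity of the $n_i$. The full system is more restrictive. For example, its solutions are branched for the modular triple $(2,3,\infty)$, for $(2,3,7)$, and for the tetrahedral, octahedral and icosahedral triples.

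\subsection{Repeated eigenvalues}

Call $M=S+[v]$ \emph{triangular} if $S$ has a null eigenvector $n$ with $v\cdot n=0$. Then $[v]n$ is orthogonal to $n$ and to itself, so it is a multiple of $n$. Hence $M$ preserves both the line of $n$ and the plane $n^\perp$.

Extend $n$ to a basis whose Gram matrix has ones on the antidiagonal and zeros elsewhere. In this basis
\[
M=\begin{pmatrix}d_1&r-f&z\\0&d_2&f\\0&0&d_3\end{pmatrix},
\]
and transposition becomes reflection in the antidiagonal. In particular, $M$ is not regular. Equation \eqref{X} preserves this form and gives
\begin{gather*}
\dot d_1=-d_1^2,\qquad \dot d_3=-d_3^2,\qquad \dot d_2=d_1d_3-d_2(d_1+d_3),\qquad \dot f=-(d_1+d_3)f,\\
\dot r=-(d_1+d_2)r+(2d_2-d_1-d_3)f,\qquad \dot z=(d_3-d_1-2d_2)z+fr .
\end{gather*}
Let $q=(1+d_1(0)t)(1+d_3(0)t)$ and $\eta=\int_0^tdt/q$. Then $\delta=q(d_1-d_3)$, $\sigma=q(d_2-d_3)$ and $f_0=qf$ are constants, so the $d_i$ and $f$ are rational in $t$. The functions $R=qr$ and $Z=qz$ satisfy
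\[
\frac{dR}{d\eta}=-\sigma R+(2\sigma-\delta)f_0,\qquad \frac{dZ}{d\eta}=-2\sigma Z+f_0R .
\]
For $\sigma\ne0$, with $R_*=(2\sigma-\delta)f_0/\sigma$, the solution is
\begin{equation}\label{RZ}
R=R_*+c_1e^{-\sigma\eta},\qquad Z=\frac{f_0R_*}{2\sigma}+\frac{f_0c_1}{\sigma}e^{-\sigma\eta}+c_2e^{-2\sigma\eta}.
\end{equation}

\begin{theorem}\label{T4}
A solution whose initial matrix is not regular is single-valued if and only if it is triangular and one of the following holds:
\begin{enumerate}
\item[(i)] $\delta=0$;
\item[(ii)] $\sigma=f_0=0$;
\item[(iii)] $\delta\sigma\ne0$, and in \eqref{RZ} we have $c_1=0$ unless $\sigma/\delta\in\ZZ$, and $c_2=0$ unless $2\sigma/\delta\in\ZZ$.
\end{enumerate}
\end{theorem}

Consider first a triangular solution. If $\delta=0$, then $\eta$ is a M\"obius function of $t$, and $R,Z$ are entire in $\eta$. If $\delta\ne0$, then $\delta\eta$ is the logarithm of a M\"obius function of $t$. In that case $M$ is single-valued exactly when $R$ and $Z$ have period $2\pi\ii/\delta$ in $\eta$, which gives (ii) and (iii).

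Now let $M_0=S+[v]$ be neither regular nor triangular. We show that the solution violates \eqref{finite}. Shift $M_0$ so that $T$ has eigenvalues $0,0,\lambda$, where $\lambda$ may vanish. Then $\ker T$ is an eigenspace of $S$, $p=1+\lambda s$, and by \eqref{pencil}
\[
h(s):=v^TGG^Tv=v\cdot v+s\,v^T(\lambda-T)v+s^2\,v^T(\adj T)v .
\]
If $h$ were constant, $\ker T$ would contain a null vector orthogonal to $v$, and $M_0$ would be triangular. There are three cases to check.
\begin{itemize}
\item If $T$ has rank two, its kernel is spanned by a vector $n$ in its image $n^\perp$, so $n$ is null. Also $\adj T$ is a nonzero multiple of $nn^T$, so $v\cdot n=0$.
\item If $T=gg^T$ has rank one, then $0=v^T(\lambda-T)v=(g\times v)\cdot(g\times v)$. Take $g\times v$, or any null vector in $g^\perp$ if $g\times v=0$.
\item If $T=0$, take any null vector in $v^\perp$.
\end{itemize}
So $h$ is not constant.

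The symmetric part of $\Lambda(s)$ has eigenvalues $0,\lambda/2p,\lambda/2p$. The trace of \eqref{ric} says that $l\cdot l=-\frac12\sum x_i^2$. Applied to the Riccati matrix $\Lambda(s)$, this gives $l^TGG^Tl=-\lambda^2/4$. Hence
\begin{equation}\label{irr}
U=\frac{h+\lambda^2/4}{(1+\lambda s)^2}\sim Cs^k\quad (s\to\infty),\qquad C\ne0,\quad k\ge-1 .
\end{equation}

Let $[v(t)]$ be the skew-symmetric part of $M(t)$, and put $E=v(t)\cdot v(t)=\dot s^2h/p^2$. Along the solution, $\sum x_i^2=\lambda^2\dot s^2/2p^2$. If $\lambda\ne0$, it follows that $J=h(s)$ is rational in $M$. If $\lambda=0$, then $\Tr M=-3\ddot s/2\dot s$, and we use the nonconstant function
\[
J=\frac{h'^2}{h^3}=\frac1E\Big(\frac{\dot E}{E}+\frac43\Tr M\Big)^2 .
\]
In both cases a single-valued solution must satisfy \eqref{finite}.

By \eqref{irr}, however, $s=\infty$ is an irregular singular point. In the variable $\zeta=\int\sqrt U\,ds$, the function $W=U^{1/4}\chi$ satisfies $W_{\zeta\zeta}+(1+O(\zeta^{-2}))W=0$. On a horizontal half-strip this equation has solutions $e^{\pm\ii\zeta}(1+o(1))$ \cite{Ol}. So a M\"obius image of $t$ equals $e^{2\ii\zeta}(1+o(1))$. By Hurwitz's theorem it takes every value near $1$ at a sequence of points $s\to\infty$. This contradicts \eqref{finite} and proves Theorem \ref{T4}.

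\section{First integrals and Hamiltonian structure}

The constrained system of \cite{CCG} has a time-dependent Hamiltonian. In this section we show that the DH-IX system has no autonomous rational counterpart. The functions
\[
I_1=\alpha_1^2+\alpha_2^2+\alpha_3^2,\qquad I_2=\alpha_1^2\alpha_2^2+\alpha_2^2\alpha_3^2+\alpha_3^2\alpha_1^2,\qquad I_3=\alpha_1\alpha_2\alpha_3
\]
generate the invariants of permutations and even sign changes. They are single-valued algebraic functions of $M$, and hence rational first integrals. We call $\alpha$ \emph{generic} if $1,\alpha_1,\alpha_2,\alpha_3$ are linearly independent over $\mathbb Q$.

\begin{theorem}\label{T5}
\begin{enumerate}
\item[(a)] For a regular solution with generic parameters, the fields $\CC(M(t))$ and $\CC(t,M(t))$ have transcendence degrees $6$ and $7$ over $\CC$.
\item[(b)] The field of rational first integrals of the DH-IX system is $\CC(I_1,I_2,I_3)$.
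\item[(c)] There is no rational Poisson tensor $\varpi$ and rational function $\mathcal H$ of $M$ such that $X=\varpi(d\mathcal H)$.
\end{enumerate}
\end{theorem}

\subsection{First integrals}

Let $\mathcal G\subset PSL(2)\times SO(3)$ be the Zariski closure of the joint monodromy group of $t(s)$ and $O(s)$. Identify $SO(3)$ with $PSL(2)$. In the two factors, $\gamma_i$ has multipliers $e^{\pm2\pi\ii\alpha_i}$ and $e^{\pm2\pi\ii\nu_i}$, so it has infinite order for generic $\alpha$.

A proper algebraic subgroup of $PSL(2)$ is finite, fixes a point, or preserves a pair of points. An element exchanging two points has order two. So if either projection of $\mathcal G$ were proper, the three generators would have a common fixed point. This would make a sum $\sum\pm\alpha_i$ or $\sum\pm\nu_i$ an integer, which is excluded. By Goursat's lemma, $\mathcal G$ is then the whole product or the graph of an isomorphism. The latter requires $\alpha_1\pm\nu_1\in\ZZ$, which is also excluded. Hence $\dim\mathcal G=6$.

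The field $\mathcal K=\CC(s,t,t',t'',O)$ is the Picard-Vessiot field over $\CC(s)$ of the symmetric square of the first equation in \eqref{lin}, together with the second. For equations with regular singular points, the Galois group is the Zariski closure of the monodromy group, and its dimension is the transcendence degree of the extension \cite{PS}. So $\mathcal K$ has transcendence degree $7$ over $\CC$.

The field $\mathcal K$ contains $\CC(t,M)$ and is algebraic over it. Indeed, \eqref{xs} and $\dot x_i=-2\omega_ix_i$ express $s,\dot s,\ddot s$ through the $\omega_i$. Then \eqref{sol} leaves finitely many choices for $O$, because the symmetric part of $\Lambda$ has distinct eigenvalues. Thus $\CC(t,M)$ has transcendence degree $7$.

Let $\mathcal R$ be the variety of triples $(P,\omega,l)$, with $P\in SO(3)$, distinct $\omega_i$, and $l$ as in \eqref{l}. Since $x_i=-l_jl_k/l_i$, it is parametrized by $P$, by $\sum\omega_i$, and by the point $(1/l_i)$ of the quadric cone $\sum l_i^{-2}=0$. So $\mathcal R$ is irreducible of dimension six. Formulas \eqref{frame} and \eqref{alpha} map $\mathcal R\times\CC^3$ onto the regular matrices, with finite fibres. A solution lifts to $\mathcal R\times\{\alpha\}$, so $\CC(M)$ has transcendence degree at most six. This proves (a), and shows that for generic $\alpha$ every lifted trajectory is Zariski dense in $\mathcal R\times\{\alpha\}$.

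A rational first integral is therefore constant on $\mathcal R\times\{\alpha\}$ for a dense set of $\alpha$. Hence it is a rational function of $\alpha$ alone. It is invariant under permutations and even sign changes, which proves (b).

\subsection{Hamiltonian formulation}

Let $\varpi$ be any rational bivector invariant under the flow. We show that $\varpi(d\alpha_i)=0$.

Fix a generic $\alpha$ such that $\mathcal R\times\{\alpha\}$ does not lie over the polar set of $\varpi$. For nearby parameters, take the solution \eqref{Phi} given by \eqref{F} and by the Frobenius ratio $t=s^{\alpha_1}(1+O(s))$. In \eqref{F}, both $u$ and $w$ are $\diag(1,s^{-\beta_1})$ times a holomorphic vector. Hence
\[
M=t^{-1}s^{\beta_1H}\,\mathcal M(s,\alpha)\,s^{-\beta_1H},
\]
where $H\in so(3)$ corresponds to $\diag(\frac12,-\frac12)$, and $\mathcal M$ is meromorphic at $s=0$ and holomorphic in $\alpha$. Let $\mathcal F$ be the field generated by $s^{\beta_1}$ and the meromorphic germs at $s=0$. It contains $t$ and the entries of $M$, but it does not contain $\log s$.

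M\"obius changes of $t$, constant rotations and changes of parameters give nine solutions of the variational equation along $M$:
\[
\dot M,\qquad t\dot M+M,\qquad t^2\dot M+2tM-1,\qquad A_iM-MA_i,\qquad Z_i=\frac{\partial M}{\partial\alpha_i}\Big|_t ,
\]
where $A_1,A_2,A_3$ is a basis of $so(3)$. They are independent. The first three move the eigenvalues $\omega$ in the span of $\dot\omega$, $\omega$ and $(1,1,1)$, which has dimension three because $\dot s\ne0$. The next three move only the frame $P$. These six preserve the parameters, while $d\alpha_i(Z_j)=\delta_{ij}$.

All of these solutions except $Z_1$ have entries in $\mathcal F$. For $Z_1$, use $\partial_{\alpha_1}M|_t=\partial_{\alpha_1}M|_s-\dot M\,\partial_{\alpha_1}t|_s$. It shows that $Z_1-V\log s$ has entries in $\mathcal F$, where
\[
V=\tfrac12(HM-MH)-(t\dot M+M).
\]

Since $\varpi$ is invariant, it has constant coefficients in this basis. Write $\varpi(M)=Z_1\wedge Y+\varpi_0$, where $Y$ and $\varpi_0$ involve only the other eight solutions. Then $Y=\varpi(d\alpha_1)$. The entries of $\varpi(M)$, $Y$ and $\varpi_0$ lie in $\mathcal F$, so the coefficient $V\wedge Y$ of $\log s$ vanishes. Thus $Y$ is a constant multiple of $V$.

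The entries of $Y=\varpi(d\alpha_1)$ are algebraic over $\CC(M)$. Those of $V$ are not all algebraic, because $\dot M\ne0$ and $t$ is transcendental over $\CC(M)$ by (a). So $Y=0$. The trajectory is Zariski dense in $\mathcal R\times\{\alpha\}$, and the admissible $\alpha$ are dense, so $\varpi(d\alpha_1)$ vanishes identically. By symmetry the same holds for $\alpha_2$ and $\alpha_3$.

Finally, suppose that $X=\varpi(d\mathcal H)$ with $\varpi$ Poisson. Then $\varpi$ is invariant and $\mathcal H$ is a first integral. By (b), $\mathcal H$ is a function of the $\alpha_i$, and so $X=0$. This contradiction proves (c).

\section{Conclusion}

We have solved the DH-IX system for every initial matrix. The solution needs two equations of hypergeometric type: one fixes the time variable, and the other fixes the rotation that was previously left to a linear equation. In the regular case the monodromy of the second equation restricts single-valuedness to triangle groups whose finite orders are odd, apart from the DH-V family. For generic parameters the two monodromy groups are independent. As a result the system has exactly three independent rational first integrals, and it has no rational Hamiltonian formulation.

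\end{document}
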